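# The price of zero delay in FDD channel feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalilsarai, Song, Yang and Caire computed the high-SNR exponent of the rate–distortion bound for channel feedback in FDD massive MIMO. Their achievability argument codes over infinitely many frames. We show that one frame and $b$ uses of the noisy uplink suffice to come within a factor $1+e^{-b}$ of the bound itself, at the cost of an absolute constant factor in uplink power. This holds for every covariance, dimension, pilot matrix and SNR. For a factor $1+\varepsilon$, the necessary and sufficient power factor is $\varepsilon^{-1/(2b)}$, up to constant and logarithmic factors. We deduce a sharper one-shot form of their theorem and correct its training condition. We also determine exactly which exponents are attainable when the user does not know the channel statistics.

## 1. Model and previous results

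We use the model of [1], writing $m=\beta_{\rm tr}$ for the number of pilots, $b=\beta_{\rm fb}\ge1$ for the number of feedback symbols, and $\rho$ for the downlink SNR. The channel is $h\sim\mathcal{CN}(\mu,\Sigma)$ in $\mathbb C^{MN}$, with $r=\operatorname{rank}\Sigma\ge1$. The user observes $y$ and the base station receives $w$, where
$$
y=\sqrt\rho\,X^*h+z\in\mathbb C^m,\qquad w=f(y)+z'\in\mathbb C^b,\qquad \mathbb E|f(y)|^2\le bP .
$$
Here $X$ is the pilot matrix and $z,z'$ are independent standard complex Gaussian noises. In [1], $P=\nu\rho$ for a fixed $\nu>0$.

A *one-shot scheme* is an encoder $f$ together with an estimate $\hat h(w)$. Let $D_1(P)$ be the infimum of $\mathbb E|h-\hat h|^2$ over such schemes.

Put $u=\mathbb E[h|y]-\mu$ and $D_0=\mathbb E|h-\mu-u|^2$. Let $\lambda_1\ge\lambda_2\ge\cdots>0$ be the nonzero eigenvalues of $\operatorname{Cov}(u)$; the case $u=0$ is trivial. By orthogonality,
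$$D_1(P)=D_0+d_1(P),$$
where $d_1(P)$ is the least one-shot mean squared error (MSE) for $u$. The remote rate–distortion bound [1, Lemma 1] is $D_1(P)\ge D_\infty(P):=D_0+d_\infty(P)$, where
$$
d_\infty(P)=\sum_i\min(\lambda_i,\theta),\qquad \sum_i\ln_+\frac{\lambda_i}{\theta}=b\ln(1+P). \tag{1}
$$

**Channel feedback.** Theorem 1 of [1] states that, for random OFDM pilots,
$$D_\infty=\Theta(\rho^{-\alpha}),\qquad \alpha=\min(1,b/r)\,\mathbf 1\{m\ge r\}.$$
The entropy-coded quantizer of [1] has the same exponent. However, it needs the covariance at the user, and it assumes that variable-length messages cross the uplink without error at capacity.

Analog feedback [1] and the optimized linear scheme of [2] are one-shot schemes in our sense, but linear schemes have exponent zero when $b<r$. Further rate–distortion analyses appear in [3, 4]. The recent paper [5] singles out the gap between the bound and one-shot encoding, and addresses it with a learned scheme.

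**Delay-limited coding.** Kleiner and Rimoldi [6] attain the optimal exponent for a scalar Gaussian source. Taherzadeh and Khandani [7, Theorem 8] attain a bounded distortion ratio for a scalar source. Their constant depends on the number $q$ of real channel uses, and their proof gives a factor $2^{8q^2}$.

The finite-blocklength bounds of Kostina and Verdú [8] concern the probability of excess distortion, which does not control the cost of rare large errors. For noiseless quantization of a fixed memoryless source, a redundancy of $\frac12\ln k$ nats as the dimension $k\to\infty$ is classical (Pilc, Wyner, Zhang–Yang–Wei; see [9]). I know of no earlier one-shot MSE guarantee that is uniform in spectrum, dimension, bandwidth and SNR.

## 2. New results

Throughout, $C$ and $K$ denote absolute constants that may change from line to line.

**Theorem 1 (the price of zero delay).** Let $b\ge1$ and $0<\varepsilon\le1$.

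(a) Put $G=C\varepsilon^{-1/(2b)}\big(1+\frac1b\ln\frac1\varepsilon\big)^2$. For all dimensions and all $\mu,\Sigma,X,\rho,P$,
$$
d_1(GP)\le(1+\varepsilon)\,d_\infty(P), \tag{2}
$$
and hence $D_1(GP)\le(1+\varepsilon)D_\infty(P)$.

(b) Any $G$ for which (2) holds in all these instances satisfies $G\ge e^{-4}\varepsilon^{-1/(2b)}$.

Taking $\varepsilon=e^{-b}$ gives, at every SNR,
$$D_\infty(P)\le D_1(P)\le(1+e^{-b})\,D_\infty(P/C).$$

The next theorem replaces Theorem 1 of [1] and uses no extra power. Let the columns of $U$ be an orthonormal eigenbasis of the range of $\Sigma$, and let $\Delta$ be the geometric mean of the nonzero eigenvalues of $\Sigma$. Call $\Sigma$ *resolved* if $\operatorname{rank}(U^*X)=r$.

**Theorem 2 (high SNR).** Fix $\Sigma,X,b$, let $P=\nu\rho$, and let $\rho\to\infty$.

(a) If $\Sigma$ is not resolved, then $D_1$ and $D_\infty$ are $\Theta(1)$. If it is resolved, then
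$$
D_0\sim\frac{\operatorname{tr}[(U^*XX^*U)^{-1}]}{\rho},\qquad d_\infty\sim r\Delta(\nu\rho)^{-b/r},
$$
and
$$
-b-1-o(1)\ \le\ r\ln\frac{d_1}{d_\infty}-\frac12\ln r\ \le\ 2b\ln\Big(1+\frac{\ln r}{b}\Big)+Cb+o(1). \tag{3}
$$
In the resolved case, therefore, $D_1=\Theta(\rho^{-\min(1,b/r)})$, and $\limsup D_1/D_\infty$ is at most an absolute constant.

(b) Suppose, as in [1], that $T_p$ independent isotropic Gaussian pilots are sent on each subcarrier of a set $\mathcal N_p$. Let $\Sigma_{\mathcal S}$ be the covariance of the channel on the subcarriers in $\mathcal S$. Then $\Sigma$ is resolved almost surely if
$$
\operatorname{rank}\Sigma_{\mathcal S}+T_p\,|\mathcal N_p\setminus\mathcal S|\ge r\quad\text{for all }\mathcal S\subseteq\mathcal N_p, \tag{4}
$$
and is never resolved otherwise.

For fixed $b$ and large $r$, (3) says that the high-SNR cost of zero delay is the factor
$$1+\frac{\ln r+O(\ln\ln r)}{2r}.$$

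The condition $m\ge r$ of [1] is only the case $\mathcal S=\emptyset$ of (4), and it is not sufficient. Take $M=3$, $N=|\mathcal N_p|=T_p=2$ and $\Sigma=\operatorname{diag}(1,1,1,1,0,0)$. Then $m=r=4$. But the first subcarrier has three independent coefficients and only two pilots, so the MSE is at least $1$ at every SNR.

Finally, suppose that only the base station knows the statistics, and that $\operatorname{rank}X=m$. A *blind encoder* is a family $f_\rho$ that does not depend on $(\mu,\Sigma)$ and has $\mathbb E|f_\rho(y)|^2=O(\rho)$ for every $(\mu,\Sigma)$.

The *signal space* of a resolved $\Sigma$ is the $r$-dimensional space $X^*\operatorname{range}(\Sigma)\subseteq\mathbb C^m$. A blind encoder *attains* $(\alpha_1,\dots,\alpha_m)\in[0,1]^m$ if the following holds for each $r$ and almost every $r$-dimensional $V\subseteq\mathbb C^m$: whenever $\Sigma$ is resolved with signal space $V$, the base station achieves MSE at most $\rho^{-\alpha_r+o(1)}$.

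**Theorem 3 (unknown statistics).** Put $\bar\alpha_r=\max_{s\ge r}\alpha_s$. Some blind encoder attains $(\alpha_r)$ if and only if
$$
\sum_{r=1}^m\bar\alpha_r\le b. \tag{5}
$$
When (5) holds, one can have MSE $O(\rho^{-\alpha_r})$ under the peak constraint $|f_\rho|^2\le b\nu\rho$.

For $m>b$ this has three immediate consequences.

* A user who knows only the rank $r$ can attain the optimal exponent $\min(1,b/r)$.
* The exponents $\mathbf 1\{r\le b\}$ of analog feedback are Pareto optimal among all blind encoders, including nonlinear ones.
* The largest fraction of $\min(1,b/r)$ attainable for all ranks at once is $\big(1+\sum_{r=b+1}^m1/r\big)^{-1}$.

**Scope.** The absolute constants are large and not optimized. Theorem 1 is an existence result and does not give an efficient algorithm. The encoders may depend on the SNRs.

**Method.** Following Shannon's idea of threading a curve through the source space [10], we arrange a nearly optimal quantizer along a walk with short steps. We then send the position on the walk so that large position errors are very unlikely.

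## 3. Sending an integer

The constellation below has gaps that grow with the significance of a digit, as in [7]. Adding a binary code at each level makes the constant independent of $b$.

**Lemma 1.** Let $n\ge1$ and $0<\eta\le1$. There is a map $\Phi:\{0,\dots,n-1\}\to\mathbb C^b$ with
$$|\Phi(a)|^2\le Kb\,n^{1/b}\Big(1+\frac1b\ln\frac1\eta\Big)$$
such that nearest-neighbour decoding of $\Phi(a)+z'$ satisfies $\mathbb E(\hat a-a)^4\le\eta$ for every $a$.

*Proof.* Work in $\mathbb R^q$ with $q=2b$. For $j\ge0$ put $\delta_j=(j+2)^{-2}$. The greedy Gilbert construction gives a code $B_j\subseteq\{0,1\}^q$ with Hamming distances greater than $\delta_jq$ and $|B_j|\ge2^{q(1-H_2(\delta_j))}$, where $H_2$ is the binary entropy.

The sum $H_*=\sum_jH_2(\delta_j)$ is finite. With $J=\lceil q^{-1}\log_2n+H_*\rceil$ we have $\prod_{j<J}|B_j|\ge n$. Write $a$ in mixed radix with bases $|B_0|,\dots,|B_{J-1}|$, least significant first, and identify its $j$th digit with a word $\beta_j(a)\in B_j$. Define
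$$
\omega_j=(j+2)^2+\sum_{i<j}\omega_i,\qquad \sigma^2=\ln64+\frac1q\ln\frac1\eta,\qquad \Phi(a)=\sigma\sum_{j<J}\omega_j\beta_j(a).
$$
The power bound follows from
$$\sum_{j<J}\omega_j=\sum_{j<J}2^{J-1-j}(j+2)^2\le K2^J\le Kn^{1/q}.$$

Suppose that the highest digit in which $a'$ differs from $a$ is the $j$th. Then $\Phi(a)$ and $\Phi(a')$ differ by at least $\sigma(j+2)^2$ in more than $\delta_jq$ coordinates. Hence
$$|\Phi(a)-\Phi(a')|^2\ge\sigma^2q(j+2)^2\ge4\sigma^2q(j+1).$$
The noise has variance $1/2$ per real coordinate, so $\Pr(\hat a=a')\le e^{-\sigma^2q(j+1)}$. There are at most $2^{q(j+1)}$ such $a'$, and each has $|a'-a|\le2^{q(j+1)}$. Therefore
$$
\mathbb E(\hat a-a)^4\le\sum_{j\ge0}(32e^{-\sigma^2})^{q(j+1)}\le\sum_{j\ge0}(\eta/2)^{j+1}\le\eta.\qquad\blacksquare
$$

## 4. A Gaussian quantizer along a walk

**Lemma 2.** Let $x\sim\mathcal{CN}(0,\operatorname{diag}(\lambda_1,\dots,\lambda_k))$ with all $\lambda_i\ge\theta>0$. There are points $c_0,\dots,c_{n-1}\in\mathbb C^k$, not necessarily distinct, such that
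$$
n\le K\sqrt k\,\ln(k+1)\prod_{i=1}^k\frac{\lambda_i}\theta,\qquad |c_{a+1}-c_a|\le\sqrt{k\theta},\qquad \mathbb E\min_a|x-c_a|^2\le k\theta .
$$

*Proof.* It suffices to treat $\theta=1$ and all $\lambda_i>1$, with the weaker distortion bound $k+K_1$ for an absolute $K_1>0$. Indeed, apply that statement, rescaled, at level $\theta k/(k+K_1)$. The distortion becomes $k\theta$, and the bound on $n$ grows by at most $(1+K_1/k)^k\le e^{K_1}$.

The variables $e_i=|x_i|^2/\lambda_i$ are independent standard exponentials. Put
$$
R=\sum_i\ln\lambda_i,\qquad p_i=1-\frac1{\lambda_i},\qquad A=\sum_ip_i\le k,
$$
$$
T=\sum_ie_i,\qquad \xi=\sum_ip_i(e_i-1),\qquad Y=\sum_ip_i(1+e_i)^3.
$$
Then $\mathbb ET=k$, $\mathbb E\xi^2\le A$, $\mathbb EY=16A$ and $\mathbb EY^2\le KA^2$.

**Step 1: a coarse quantizer with a short spanning tree.** For each $\lambda>1$ we construct $S_\lambda\subset\mathbb C$ with $|S_\lambda|\le\lambda$ and with a spanning tree of Euclidean length at most $5(|S_\lambda|-1)$.

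If $\lambda<10$, take $S_\lambda=\{0\}$. Otherwise let $J\ge0$ be maximal with $10\cdot16^J\le\lambda$, and put
$$
S_\lambda=\bigcup_{j=0}^JZ_j,\qquad Z_j=\{8^j(a+ia'):a,a'\in\mathbb Z,\ |a|,|a'|\le4^{J-j}\}.
$$
Since $|Z_j|\le9\cdot16^{J-j}$, we have $|S_\lambda|\le\lambda$. Each $Z_j$ contains $0$ and has a spanning tree of length at most $9\cdot16^J2^{-j}$. These lengths sum to at most $18\cdot16^J$, while $|S_\lambda|-1\ge4\cdot16^J$.

For $\zeta\in\mathbb C$ put $t=|\zeta|/4^J$. If $t\le2^J$, take the least $j\ge0$ with $t\le2^j$. Then $\operatorname{dist}(\zeta,Z_j)\le8^j\le\max(1,2t)^3$. If $t>2^J$, then $|\zeta|\le t^3$. Since $\lambda<160\cdot16^J$, in both cases
$$\operatorname{dist}(\zeta,S_\lambda)^2\le K(1+|\zeta|^2/\lambda)^3.$$

Let $S=\prod_iS_{\lambda_i}$, so that $|S|\le e^R$. A product $S'\times S''$ is spanned by $|S''|$ copies of the tree of $S'$ and one copy of the tree of $S''$. By induction, $S$ has a spanning tree of length at most $5(|S|-1)$.

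If $\lambda_i<10$, then $|x_i|^2\le e_i+10p_ie_i$. If $\lambda_i\ge10$, then $p_i\ge0.9$. Consequently
$$
\operatorname{dist}(x,S)^2\le T+KY. \tag{6}
$$
If $A\le1$, the set $\mathcal C=S$ has distortion at most $k+K$, and we go to Step 5 with $n_0=0$. Assume now that $A>1$.

**Step 2: a small-ball bound.** Fix $x$. Let $v_i=\lambda_i-1$, let $c\sim\mathcal{CN}(0,\operatorname{diag}(v_i))$, and put $F(t)=\Pr(|x-c|^2\le t)$. For $s>0$ define
$$
\phi(s)=-\ln\mathbb E_c\,e^{-s|x-c|^2}=\sum_i\Big[\ln(1+sv_i)+\frac{s|x_i|^2}{1+sv_i}\Big],
$$
$$
I(s)=\phi(s)-s\phi'(s),\qquad V(s)=-\phi''(s)=\sum_i\Big[\frac{v_i^2}{(1+sv_i)^2}+\frac{2v_i|x_i|^2}{(1+sv_i)^3}\Big].
$$

The set $\{(c,t):|x-c|^2\le t\}$ is convex, and marginals of log-concave functions are log-concave (Prékopa [11]). So $F$ is log-concave.

Since $\int_0^\infty e^{-st}F(t)\,dt=e^{-\phi(s)}/s$, the function $g(t)=se^{\phi(s)-st}F(t)$ is a log-concave probability density. Differentiating the logarithm of this Laplace transform shows that $g$ has mean $\bar t=\phi'(s)+1/s$ and variance $V(s)+s^{-2}$. Jensen's inequality and the Gaussian maximum-entropy bound give
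$$\ln g(\bar t)\ge\int g\ln g\ge-\tfrac12\ln\big(2\pi e(V(s)+s^{-2})\big).$$
Rearranging,
$$
F\big(\phi'(s)+1/s\big)\ge\frac{e^{-I(s)}}{2\sqrt{1+s^2V(s)}}. \tag{7}
$$

**Step 3: choosing $s$ so that the rate does not depend on $x$.** Direct calculation gives
$$
\phi(1)=R+T,\qquad I(1)=R+\xi,\qquad V(1)=\sum_i\big[p_i^2+2p_i(1-p_i)e_i\big].
$$
In particular $V(1)\le Y$ and $\mathbb EV(1)\ge A$. Call $x$ *good* if
$$|\xi|\le A/64,\qquad V(1)\ge A/2,\qquad Y\le17A,\qquad T\le2k.$$

For independent centred variables $\zeta_i$ with fourth moments at most $K$, and weights $a_i\in[0,1]$, we have $\mathbb E(\sum a_i\zeta_i)^4\le K(\sum a_i^2)^2\le K(\sum a_i)^2$. Applying this and Markov's inequality to each of the four conditions gives
$$\Pr(x\text{ is not good})\le K/A^2.$$

Let $x$ be good. For $s\in[1/2,2]$ we have $V(s)/V(1)\in[1/8,8]$, so $A/16\le V(s)\le136A$. Thus $I'(s)=sV(s)\ge A/32$ on this interval. Hence there is $s\in[1/2,3/2]$ with
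$$I(s)=R,\qquad |s-1|\le32|\xi|/A.$$
The function $\phi'+I$ equals $R+T$ at $1$ and has derivative $(s-1)V(s)$. Therefore
$$
\phi'(s)=T+\int_1^s(\tau-1)V(\tau)\,d\tau\le T+K_2\xi^2/A.
$$
Put $t_x=T+K_2\xi^2/A+2$. By (7), every good $x$ satisfies
$$
F(t_x)\ge\frac{e^{-R}}{K_3\sqrt A}. \tag{8}
$$
Here $K_2$ and $K_3$ are absolute constants.

**Step 4: refining the coarse quantizer.** Draw $n_0=\lceil2K_3\sqrt A\,e^R\ln(A+1)\rceil$ independent copies of $c$. Let $\mathcal F$ be the event that $x$ is not good, or that no copy lies within distance $\sqrt{t_x}$ of $x$. By (8),
$$\Pr(\mathcal F)\le K/A^2+(A+1)^{-2}\le K/A^2.$$

For good $x$, both $t_x$ and $\operatorname{dist}(x,S)^2$ are at most $Kk$. So any point within $\sqrt{t_x}$ of a good $x$ lies within $K_4\sqrt k$ of $S$, for an absolute $K_4$. Let $\mathcal C$ consist of $S$ and all drawn points within $K_4\sqrt k$ of $S$. Using (6) on $\mathcal F$,
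$$
\operatorname{dist}(x,\mathcal C)^2\le T+K_2\xi^2/A+2+KY\mathbf 1_{\mathcal F}.
$$
By Cauchy–Schwarz, $\mathbb E[Y\mathbf 1_{\mathcal F}]\le K$. The right side therefore has mean at most $k+K$. Fix a realization of $\mathcal C$ whose distortion is at most this value.

**Step 5: the walk.** Join each added point to its nearest point of $S$. This gives a spanning tree of $\mathcal C$ with at most $e^R+n_0$ vertices and length at most $5e^R+K\sqrt k\,n_0$. Divide each edge of length $\ell$ into $\lceil\ell/\sqrt k\rceil$ equal pieces, and traverse the tree depth first. The walk visits all of $\mathcal C$ and has steps of length at most $\sqrt k$. Its number of terms is at most
$$K(e^R+n_0)\le K\sqrt k\ln(k+1)\,e^R.\qquad\blacksquare$$

## 5. A one-shot converse

**Lemma 3.** Let $u$ have $k$ nonzero covariance eigenvalues, forming the diagonal matrix $\Lambda$. Then $d=d_1(P)$ satisfies
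$$
k\ln\frac{d}{k(\det\Lambda)^{1/k}}+b\ln(1+P)\ge\frac12\ln k-b-1-4\sqrt{d\operatorname{tr}\Lambda^{-1}}. \tag{9}
$$

*Proof.* By continuity, it suffices to prove (9) for the distortion $d<\infty$ of an arbitrary scheme. After projecting the estimate, we may assume that $u,\hat u\in\mathbb C^k$ and that $u$ has law $Q=\mathcal{CN}(0,\Lambda)$.

Put $\varrho=|u-\hat u|$, and let $\Omega$ be the $Q$-measure of the ball with centre $\hat u$ and radius $\varrho$. Let $p$ be the density of $w$, and put $\Gamma(w)=\pi^{-b}/p(w)\ge1$.

The conditional density of $w$ given $u$ is at most $\pi^{-b}$. So the conditional law of $u$ given $w$ is at most $\Gamma(w)Q$. For a fixed centre, $\Omega$ is uniform on $(0,1)$ under $Q$. Hence $\Pr(\Gamma\Omega\le t\mid w)\le t$, which gives $\mathbb E\ln(\Gamma\Omega)\ge-1$.

The maximum-entropy bound for $w$ gives $\mathbb E\ln\Gamma\le b+b\ln(1+P)$. Thus
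$$
\mathbb E\ln\Omega\ge-1-b-b\ln(1+P). \tag{10}
$$

The ball has volume $\pi^k\varrho^{2k}/k!$. Each of its points $v$ is within $2\varrho$ of $u$, so by convexity $v^*\Lambda^{-1}v\ge u^*\Lambda^{-1}u-4\varrho|\Lambda^{-1}u|$. It follows that
$$
\ln\Omega\le k\ln\varrho^2-\ln k!-\ln\det\Lambda-u^*\Lambda^{-1}u+4\varrho|\Lambda^{-1}u|.
$$
Jensen's inequality and Cauchy–Schwarz yield
$$
\mathbb E\ln\Omega\le k\ln d-\ln k!-\ln\det\Lambda-k+4\sqrt{d\operatorname{tr}\Lambda^{-1}}.
$$
Combine this with (10) and $\ln k!\ge k\ln k-k+\frac12\ln k$. $\blacksquare$

## 6. Proof of Theorem 1

**Part (a).** Work in an eigenbasis of $\operatorname{Cov}(u)$. Put $R=b\ln(1+P)$ and $t=\frac1b\ln\frac1\varepsilon$, and let $\theta$ be as in (1). Coordinates that are not sent are estimated by zero.

*Case 1: $P\ge1$.* Put $\theta'=(1+\varepsilon/4)\theta$, and let $k$ be the number of eigenvalues exceeding $\theta'$. If $k=0$, sending nothing already gives (2). Otherwise
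$$\prod_{i\le k}\frac{\lambda_i}{\theta'}\le e^R(1+\varepsilon/4)^{-k}\le e^Re^{-k\varepsilon/5}.$$
Apply Lemma 2 at level $\theta'$ to the first $k$ coordinates. Since $k+1\le(k\varepsilon+1)/\varepsilon$,
$$
n\le K\sqrt k\ln(k+1)\,e^{-k\varepsilon/5}e^R\le K\varepsilon^{-1/2}(1+bt)(1+P)^b.
$$

The user finds the nearest $c_a$ and sends $\Phi(a)$ from Lemma 1, with $\eta=(\varepsilon/8)^2$. Since $(1+bt)^{1/b}\le1+t$ and $1+P\le2P$, the energy is at most $KbP\varepsilon^{-1/(2b)}(1+t)^2$.

The base station outputs $c_{\hat a}$. We have $|c_{\hat a}-c_a|\le\sqrt{k\theta'}\,|\hat a-a|$. Because $\hat a-a$ is an integer, $\mathbb E(\hat a-a)^2\le\eta$. By Minkowski's inequality, the total distortion is at most
$$
(1+\varepsilon/8)^2k\theta'+\sum_{i>k}\lambda_i\le(1+\varepsilon/8)^2(1+\varepsilon/4)\,d_\infty(P)\le(1+\varepsilon)\,d_\infty(P).
$$

For $P<1$ we prove the stronger bound $d_1(KP)\le d_\infty(P)$. Put $\mathcal E=bP$, so that $R\le\mathcal E$. Since $(\lambda-\theta)_+\le\lambda\ln_+(\lambda/\theta)$,
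$$
\sum_{i>j}(\lambda_i-\theta)_+\le\lambda_{j+1}R\qquad(j\ge0). \tag{11}
$$

*Case 2: $\mathcal E\le1/2$.* Send the first coordinate linearly with energy $2\mathcal E$, and use the conditional mean. By (11) with $j=0$, the distortion is
$$
\sum_i\lambda_i-\lambda_1\frac{2\mathcal E}{1+2\mathcal E}\le\sum_i\lambda_i-\lambda_1R\le d_\infty(P).
$$

*Case 3: $P<1$ and $\mathcal E>1/2$.* Put $b'=\lceil\mathcal E\rceil\le\min(b,2\mathcal E)$. Let $k$ be the number of eigenvalues exceeding $\theta$, and let $j=\min(k,4b')$. Then
$$\sum_{i\le j}\ln\frac{4\lambda_i}\theta\le R+j\ln4\le7b'.$$
So for the first $j$ coordinates, with $b'$ channel uses at power $e^7$, the water level in (1) is at most $\theta/4$. Case 1 with $\varepsilon=1$ sends these coordinates with distortion at most $j\theta/2$ and energy at most $Kb'\le2KbP$. The total distortion is at most
$$
\frac{j\theta}2+\sum_{i>j}\lambda_i=d_\infty(P)-\frac{j\theta}2+\sum_{i>j}(\lambda_i-\theta)_+ .
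$$
If $j=k$, the last sum vanishes. Otherwise $j=4b'\ge4R$, so $\lambda_{j+1}\le\theta e^{R/j}\le2\theta$. By (11), the last sum is then at most $2\theta R\le j\theta/2$. This proves (a).

**Part (b).** Take $k=\lceil1/\varepsilon\rceil$, $\Sigma=X=I_k$ and $\rho=1$. Then $\Lambda=\frac12I_k$ and $d_\infty(P)=\frac k2(1+P)^{-b/k}$. Apply (9) at power $GP$, insert (2), and let $P\to\infty$. The square-root term vanishes, leaving
$$k\ln(1+\varepsilon)+b\ln G\ge\tfrac12\ln k-b-1.$$
Since $k\varepsilon\le2$, we obtain $\ln G\ge\frac1{2b}\ln\frac1\varepsilon-4$. $\blacksquare$

## 7. Proof of Theorem 2

**Part (a).** Write $\Sigma=U\Lambda_hU^*$. In the basis $U$, the covariance of $h$ given $y$ is
$$(\Lambda_h^{-1}+\rho\,U^*XX^*U)^{-1}.$$
If $U^*X$ has rank less than $r$, the trace $D_0$ of this matrix is bounded away from zero. The claim then follows from $D_0\le D_\infty\le D_1\le\operatorname{tr}\Sigma$.

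If the rank is $r$, the same formula gives the asymptotics of $D_0$ and shows that $\operatorname{Cov}(u)\to\Sigma$. For fixed $G$ and large $\rho$, all $r$ eigenvalues exceed the water level at power $P/G$. Hence
$$d_\infty(P/G)\sim G^{b/r}\,r\Delta(\nu\rho)^{-b/r}.$$
Theorem 1(a) with $\varepsilon=1/r$ now gives $r\ln(d_1/d_\infty)\le1+b\ln G+o(1)$, which is the upper bound in (3). In particular $d_1\to0$, so Lemma 3 gives the lower bound.

If $b\le r$, (3) bounds $\limsup d_1/d_\infty$ by an absolute constant. If $b>r$, then $d_1=o(D_0)$ and $D_1/D_\infty\to1$.

**Part (b).** We use Rado's theorem [12] in its defect form. For subspaces $E_1,\dots,E_m$ of a finite-dimensional space,
$$
\max_{v_i\in E_i}\operatorname{rank}(v_1,\dots,v_m)=\min_{\mathcal J\subseteq\{1,\dots,m\}}\Big(\dim\sum_{i\in\mathcal J}E_i+m-|\mathcal J|\Big).
$$
Let $U_\ell$ be the $M\times r$ block of $U$ belonging to subcarrier $\ell$. The columns of $U^*X$ consist of $T_p$ vectors from each space $\operatorname{range}(U_\ell^*)$, $\ell\in\mathcal N_p$. Minors are polynomials in the pilots, so Gaussian pilots attain the maximal rank almost surely.

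Adding to $\mathcal J$ another copy of a space already present decreases the bracket. So the minimum is attained when $\mathcal J$ consists of all pilots of some set $\mathcal S$ of subcarriers. Finally, $\dim\sum_{\ell\in\mathcal S}\operatorname{range}(U_\ell^*)=\operatorname{rank}\Sigma_{\mathcal S}$. Thus the maximal rank is $r$ exactly when (4) holds. $\blacksquare$

## 8. Proof of Theorem 3

In this section, implied constants may depend on any parameter other than $\rho$.

**Achievability.** Assume (5). We may also assume $\bar\alpha_1>0$, since otherwise nothing need be sent. For a small constant $c\in(0,1]$, put $n_j=\max(1,\lfloor c\rho^{\bar\alpha_j/2}\rfloor)$.

Let $\tau$ be the real or imaginary part of $y_j/\sqrt\rho$. Quantize $\arctan\tau$ using $n_j$ equal subintervals of $(-\pi/2,\pi/2)$. For large $\rho$, the resulting product grid has $n=\prod_jn_j^2\le c^2\rho^b$ cells.

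Number the cells along a snake path, so that consecutive cells are adjacent. Send the cell number using Lemma 1 with $\eta=1$. For small enough $c$, the energy is at most $b\nu\rho$. This encoder is blind.

Each decoded grid coordinate is wrong by at most $|\hat a-a|$. So the base station estimates $\arctan\tau$ with $L^4$ error at most $2\pi/n_j$.

Let $\tau'$ be a conditionally independent copy of $\tau$ given $w$. Then $\|\arctan\tau-\arctan\tau'\|_4\le4\pi/n_j$. Also
$$|\tau-\tau'|\le(1+\tau^2+\tau'^2)\,|\arctan\tau-\arctan\tau'|.$$
The Gaussian moments of $\tau$ are bounded for $\rho\ge1$. By Cauchy–Schwarz,
$$\mathbb E\operatorname{Var}(\tau\mid w)=\tfrac12\mathbb E(\tau-\tau')^2=O(\rho^{-\bar\alpha_j}).$$

Hence the first $r$ entries of $X^*h$ can be estimated with MSE $O(\rho^{-\bar\alpha_r}+\rho^{-1})=O(\rho^{-\alpha_r})$. Almost every $r$-dimensional signal space projects injectively onto the first $r$ coordinates. For such a space, $h$ is an affine function of these entries, which proves achievability.

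(If $y$ is first multiplied by a Haar unitary known to both ends, the same bound holds almost surely for each given resolved $\Sigma$.)

**Converse.** We treat a random flag of subspaces as degraded side information at the decoder, in the manner of Heegard and Berger [13].

Let $q_1,\dots,q_m$ be the columns of a Haar unitary matrix. Put
$$V_r=\operatorname{span}(q_1,\dots,q_r),\qquad \mathcal V_r=(V_r,\dots,V_m),\qquad x=\zeta q_1,$$
where $\zeta$ is independent and uniform on $[1,2]$. Given $\mathcal V_r$, the vector $x$ has bounded support and bounded density in $V_r$. Its conditional law is therefore at most a constant times $\mathcal{CN}(0,\Pi_{V_r})$, where $\Pi_V$ is the orthogonal projection onto $V$.

The law $\mathcal{CN}(0,\Pi_V)$ is that of $X^*h$ when $\mu=0$ and $\Sigma=\Sigma_V:=B\Pi_VB^*$, where $B=X(X^*X)^{-1}$. The covariance $\Sigma_V$ is resolved and has signal space $V$.

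Feed $y=\sqrt\rho\,x+z$ to a blind encoder attaining $(\alpha_r)$, and let $w$ be the uplink output. By blindness, $w$ is independent of the flag given $x$. The domination for $r=m$ gives $\mathbb E|f_\rho(y)|^2=O(\rho)$. Hence
$$
I(x;w)\le b\ln\rho+O(1). \tag{12}
$$

Fix $\gamma\in(0,1)$. Let $\delta_r$ be the power of two in $[\rho^{-\gamma\bar\alpha_r/2},2\rho^{-\gamma\bar\alpha_r/2})$, and let $[x]_r$ be the dyadic cube of side $\delta_r$ containing $x$. Let $[x]_{m+1}$ be constant, and put $\bar\alpha_{m+1}=0$. Then $[x]_{r+1}$ is a function of $[x]_r$.

Given $\mathcal V_r$, the support of $x$ meets $O(\delta_j^{-2r})$ cubes of side $\delta_j$, and each has probability $O(\delta_j^{2r})$. So for every $j$,
$$
H([x]_j\mid\mathcal V_r)=r\gamma\bar\alpha_j\ln\rho+O(1). \tag{13}
$$

We claim that
$$
H([x]_r\mid w,\mathcal V_r)=o(\ln\rho). \tag{14}
$$
If $\bar\alpha_r=0$, this follows from (13). Otherwise choose $s\ge r$ with $\alpha_s=\bar\alpha_r$. Estimate $x$ by the conditional mean of $X^*h$ given $w$, computed under $\Sigma_{V_s}$. This is a measurable function of $(w,V_s)$, hence of $(w,\mathcal V_r)$.

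By domination, its MSE given $V_s$ is at most $\rho^{-\bar\alpha_r+o(1)}$ for almost every $V_s$. By Markov's inequality and dominated convergence, its error exceeds $\delta_r$ with probability $o(1)$. Outside that event, it confines $[x]_r$ to $O(1)$ of its $\rho^{O(1)}$ possible values. Fano's inequality gives (14).

Now put $J_r=I(x;w\mid\mathcal V_r,[x]_{r+1})$ and $J_0=0$, so that $J_m=I(x;w)$. For $r\ge2$, conditional independence gives
$$
I(x;w\mid\mathcal V_r,[x]_r)=I(x,V_{r-1};w\mid\mathcal V_r,[x]_r)\ge J_{r-1}.
$$
For $r=1$ the left side is nonnegative, so it is also at least $J_0$. The chain rule, (13) and (14) then give
$$
J_r-J_{r-1}\ge I([x]_r;w\mid\mathcal V_r,[x]_{r+1})\ge r\gamma(\bar\alpha_r-\bar\alpha_{r+1})\ln\rho-o(\ln\rho).
$$
Sum over $r$, using $\sum_rr(\bar\alpha_r-\bar\alpha_{r+1})=\sum_r\bar\alpha_r$. Comparison with (12) gives $\gamma\sum_r\bar\alpha_r\le b$. Letting $\gamma\uparrow1$ proves (5). $\blacksquare$
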